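\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Ht{\operatorname{Ht}}
\def\PI{{\rm PI}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the subexponential estimate\\
in Shirshov theorem on height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2012 A.~Ya.~Belov and M.~I.~Kharitonov published a subexponential
estimate in Shirshov theorem on height: {\it a word in $l$ letters that is not
$n$-divisible is a product of fewer than $2^{87}l\cdot n^{12\log_3n+48}$ powers
of words of length less than $n$.}

We give a short self-contained proof, which also lowers the estimate to
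$$32\,l\cdot n^{\log_2n+5}.$$
We cut subwords into halves and apply the Erd\H{o}s--Szekeres argument to the
second halves. This bounds the number of places where periodicity breaks,
and hence the height. The subexponential estimates for words without $d$th
powers and for the nilpotency index of nil-algebras follow at once.
\end{abstract}

\medskip
{\bf Keywords:} Shirshov theorem on height, combinatorics on words,
$n$-divisibility, Erd\H{o}s--Szekeres theorem, $\PI$-algebras.

\section{Introduction}

\subsection{Shirshov theorem on height}

In the late 1950s A.~I.~Shirshov \cite{Sh} reduced the Kurosh problem for
$\PI$-algebras to a statement about words. We recall the notions involved.

Fix a linearly ordered alphabet of $l$ letters. A {\it subword} always consists
of consecutive letters, and $|u|$ is the length of $u$. We write $u\succ v$ if
$u=wau'$ and $v=wbv'$, where the letter $a$ is greater than the letter $b$.
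Thus two distinct words are comparable unless one is a beginning of the other.
In particular, words of equal length are linearly ordered.

\begin{definition}
A word is {\em $n$-divisible} if it has a factorization $W_0W_1\cdots W_n$ with
nonempty $W_1\succ W_2\succ\dots\succ W_n$.
\end{definition}

\begin{definition}
The {\em height} $\Ht(W)$ of a word $W$ over the words of length less than $n$
is the least $h$ such that $W=y_1^{k_1}\cdots y_h^{k_h}$ with $0<|y_i|<n$ for
all $i$. The height of a set of words is the supremum of the heights of its
elements.
\end{definition}

\medskip
{\bf Shirshov theorem on height} \cite{Sh}. {\it For given $n$ and $l$, the
words that are not $n$-divisible form a set of finite height.}

\subsection{Estimates for height}

Shirshov's argument gives a very large bound. A.~T.~Kolotov reduced it to a
double exponential, and A.~Ya.~Belov \cite{Bel92} to $2nl^{n+1}$. From below, the
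height is known to grow at least quadratically in $n$ when $l\geqslant2$. See
\cite{BK,Kh} for this history. The main theorem of \cite{BK} is the following.

\begin{theorem}[A.~Ya.~Belov, M.~I.~Kharitonov]\label{th:BK}
The words in $l$ letters that are not $n$-divisible have height at most
$$\Phi(n,l)=E_1l\cdot n^{E_2+12\log_3n},$$
where $E_1=4^{21\log_34+17}$ and $E_2=30\log_34+10$.
\end{theorem}

The later exposition by M.~I.~Kharitonov \cite{Kh} follows the same method and
states the estimate $2^{96}l\cdot n^{12\log_3n+36\log_3\log_3n+91}$.

The paper \cite{BK} also answered a question of E.~I.~Zelmanov by showing that
the nilpotency index of an $l$-generated algebra with the identity $x^n=0$ is
subexponential in $n$. For that index, over an infinite field of positive
characteristic, M.~Domokos \cite{Dom} later derived a polynomial estimate from
invariant theory. His result concerns nil-algebras and not the height of words.

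\subsection{The results obtained}

{\bf Our main result} is a short proof of Theorem~\ref{th:BK} in a stronger form.

\begin{theorem}\label{th:main}
Let $n$ and $l$ be positive integers. If a word $W$ in $l$ letters is not
$n$-divisible, then
$$\Ht(W)<32\,l\cdot n^{\log_2n+5}.$$
\end{theorem}

This implies Theorem~\ref{th:BK} for all $n$ and $l$, because $32<E_1$, $5<E_2$
and $\log_2n\leqslant12\log_3n$. The second main result of \cite{BK} becomes a
corollary, with an estimate that is now linear in $d$.

\begin{corollary}\label{cor:words}
Let $n$, $d$, $l$ be positive integers. A word in $l$ letters of length at least
$32\,ld\cdot n^{\log_2n+6}$ is $n$-divisible or has a subword $y^d$ with
$0<|y|<n$.
\end{corollary}

\begin{corollary}\label{cor:alg}
Let $A$ be an $l$-generated associative algebra.

a) If $A$ satisfies an identity
$x_1\cdots x_n=\sum_{\sigma\ne\mathrm{id}}\alpha_\sigma
x_{\sigma(1)}\cdots x_{\sigma(n)}$, then it is spanned by words of height less
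than $32\,l\cdot n^{\log_2n+5}$.

b) If $A$ satisfies $x^n=0$, then $A^N=0$ for all
$N\geqslant32\,l\cdot n^{\log_2n+7}$.
\end{corollary}

\subsection{$n$-divisibility and monotone subsequences}

V.~N.~Latyshev \cite{Lat} studied multilinear words that are not $n$-divisible by
splitting them into increasing chains with Dilworth theorem. Belov and Kharitonov,
following a suggestion of G.~R.~Chelnokov, extended this to arbitrary words.
Their proof has three stages. They bound the length of words without high powers
by following the evolution of chains of tails. They bound the essential height
by a second such process, on cyclic words. Finally they combine the two bounds
by an algorithm that removes periodic fragments one at a time.

Here a single count replaces the three stages. We compare only disjoint subwords,
so no auxiliary notion of divisibility for overlapping tails is needed.

We keep three ideas from \cite{BK}: monotone chains, a recursion over
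geometrically growing lengths, and the choice of different tails in different
copies of one word. In particular, Lemma~\ref{lem:copies} is a variant of
\cite[Lemma~2.3]{BK}. Lemma~\ref{lem:ES} is the theorem of P.~Erd\H{o}s and
G.~Szekeres \cite{ES} with its usual pigeonhole proof. Lemma~\ref{lem:local} uses
the exchange of two periods familiar from the theorem of N.~J.~Fine and
H.~S.~Wilf \cite{FW}. The halving in Lemma~\ref{lem:basic} resembles
D.~Gusfield's bound for parametric shortest paths \cite{Gus}. All four lemmas
are proved in full below.

\section{Estimates for series of disjoint subwords}

\subsection{The outline of the proof for Theorem \ref{th:main}}

Lemmas \ref{lem:ES} and \ref{lem:basic} limit the number of different words among
disjoint subwords of $W$ of a given length. Next we call a word wild if it is
not periodic, in a suitable sense, with a period less than $n$. By
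Lemma~\ref{lem:copies} a wild word has few disjoint copies in $W$. So $W$ has few
disjoint wild subwords of a fixed length between $2n$ and $4n$. By
Lemma~\ref{lem:local} the gaps left by a maximal family of them are short or
periodic.

\begin{notation}
For $n=1$ only the empty word is not $n$-divisible, and its height is $0$. From
now until the end of the proof, $n\geqslant2$ and $W$ is a fixed word that is not
$n$-divisible.
\end{notation}

\subsection{An application of the Erd\H{o}s--Szekeres argument}

\begin{definition}
Nonempty words $v_1,\dots,v_s$ form a {\em series} if
$W=g_0v_1g_1\cdots v_sg_s$ for some possibly empty words $g_i$. The series is
{\em nondecreasing} if $v_1\preceq\dots\preceq v_s$.
\end{definition}

Deleting terms of a series, or replacing terms by their nonempty subwords, gives
a series again. The hypothesis on $W$ will be used only in this form:
\begin{equation}\label{eq:no}
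\text{there is no series }v_1\succ v_2\succ\dots\succ v_n.
\end{equation}
Indeed, such a series would give $v_1g_1\succ\dots\succ v_ng_n$, and $W$ would be
$n$-divisible.

\begin{lemma}\label{lem:ES}
A series of $s$ words of equal length has a nondecreasing subsequence with at
least $s/(n-1)$ terms.
\end{lemma}

\begin{proof}
Label each term with the greatest length of a strictly decreasing subsequence
ending at it. By \eqref{eq:no} the labels lie in $\{1,\dots,n-1\}$. If $i<k$ and
$v_i\succ v_k$, then $v_k$ has a greater label than $v_i$. Hence terms with
the same label form a nondecreasing series. Take the most frequent label.
\end{proof}

\begin{lemma}[basic]\label{lem:basic}
A nondecreasing series of words of length $2^j$ contains at most $l(2n)^j$
different words.
\end{lemma}

\begin{proof}
For $j=0$ the terms are letters and the claim is clear. Suppose it holds for $j$,
and put $F=l(2n)^j$. Take a nondecreasing series of words of length $2^{j+1}$,
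delete repetitions, and cut each term into halves:
$$u_1v_1\prec u_2v_2\prec\dots\prec u_sv_s,\qquad |u_i|=|v_i|=2^j.$$
The first halves $u_i$ form a nondecreasing series. By Lemma~\ref{lem:ES} we can
keep at least $s/(n-1)$ of the indices so that the second halves $v_i$ form a
nondecreasing series too. As $i$ runs through these indices, each of $u_i$ and
$v_i$ changes at most $F-1$ times, by the induction hypothesis. At every step at
least one of them changes, so at most $2F-1$ indices were kept. Therefore
$s\leqslant(n-1)(2F-1)<l(2n)^{j+1}$.
\end{proof}

\section{Periodic and nonperiodic fragments}

\begin{notation}
The $t$th letter of a word $u$ is denoted by $u[t]$.
\end{notation}

\begin{definition}
A word $u$ is {\em tame} if there is an integer $q$, $1\leqslant q<n$, such that
\begin{equation}\label{eq:tame}
u[t]=u[t-q]\quad\text{whenever }n\leqslant t\leqslant|u|.
\end{equation}
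Otherwise $u$ is {\em wild}. In particular, a wild word has length at least $n$.
\end{definition}

\begin{remark}\label{rem:tame}
A tame word $u$ has height at most $2$. This is clear if $|u|<n$. Otherwise write
$u=xz$, where $n-q\leqslant|x|<n$ and $q$ divides $|z|$. By \eqref{eq:tame}, $z$
is a power of a word of length $q$.
\end{remark}

\begin{lemma}\label{lem:copies}
A wild word occurs at most $n-1$ times among the terms of a series.
\end{lemma}

\begin{proof}
Let $v$ be a wild word of length $r$, and consider its tails
$T_i=v[i]\cdots v[r]$ for $1\leqslant i\leqslant n$. If $T_k$ were a beginning of
$T_i$ for some $i<k\leqslant n$, then $v[t]=v[t-(k-i)]$ for
$k\leqslant t\leqslant r$, and $v$ would be tame. So these $n$ tails are pairwise
comparable. Given a series of $n$ copies of $v$, take the greatest of these tails
in the first copy, the second greatest in the second copy, and so on. The
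resulting series contradicts \eqref{eq:no}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $m\geqslant2n-1$. A wild word of length at least $m$ has a wild subword of
length exactly $m$.
\end{lemma}

\begin{proof}
It suffices to show that a wild word $u$ of length $r\geqslant2n$ has a wild
subword of length $r-1$. Suppose that both $u[1]\cdots u[r-1]$ and
$u[2]\cdots u[r]$ are tame. Then for some $p,q\in\{1,\dots,n-1\}$ we have
\begin{align*}
u[t]&=u[t-p]\quad\text{for }n\leqslant t\leqslant r-1,\\
u[t]&=u[t-q]\quad\text{for }n+1\leqslant t\leqslant r.
\end{align*}
Both $r-p$ and $r-q$ lie in the interval $[n+1,r-1]$, so
$$u[r]=u[r-q]=u[r-q-p]=u[r-p].$$
Thus the first relation holds for $t=r$ as well, and $u$ is tame.
This is a contradiction.
\end{proof}

\section{Proof of the main theorem and of its corollaries}

\subsection{Completion of the proof for Theorem \ref{th:main}}

Let $m=2^j$ be the power of two with $2(n-1)<m\leqslant4(n-1)$. Choose a
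factorization
$$W=g_0v_1g_1\cdots v_sg_s$$
in which the $v_i$ are wild words of length $m$ and $s\geqslant0$ is as large as
possible.

By Lemma~\ref{lem:ES} at least $s/(n-1)$ of the $v_i$ form a nondecreasing series.
It contains at most $l(2n)^j$ different words by Lemma~\ref{lem:basic}, and each
of them occurs at most $n-1$ times by Lemma~\ref{lem:copies}. Hence
$$s\leqslant(n-1)^2\,l(2n)^j.$$

Since $s$ is maximal, no $g_i$ has a wild subword of length $m$. By
Lemma~\ref{lem:local}, each $g_i$ is tame or is shorter than $m$. A tame word has
height at most $2$ by Remark~\ref{rem:tame}. A word of length at most
$m\leqslant4(n-1)$ has height at most $4$. So each of the $2s+1$ factors $g_i$,
$v_i$ has height at most $4$. Using $2^j<4n$ and $j<\log_2n+2$, we obtain
$$\Ht(W)\leqslant8s+4<8n^2l\cdot2^jn^j<32\,l\cdot n^{\log_2n+5}.$$
This proves {\bf Theorem \ref{th:main}}, and with it {\bf Theorem \ref{th:BK}}.
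\qed

\subsection{Proofs of Corollaries \ref{cor:words} and \ref{cor:alg}}

Suppose a word is not $n$-divisible and has no subword $y^d$ with $0<|y|<n$.
By Theorem~\ref{th:main} it is a product of fewer than
$32\,l\cdot n^{\log_2n+5}$ powers $y_i^{k_i}$ with $|y_i|<n$, and all $k_i<d$.
Each power has length less than $nd$. This gives Corollary~\ref{cor:words}.

The passage to algebras is Shirshov's. If $W_1\succ\dots\succ W_n$, every
nontrivial permutation of these factors turns $W_0W_1\cdots W_n$ into a smaller
word of the same length. So the identity in a), applied repeatedly, expresses any
word as a linear combination of words of the same length that are not
$n$-divisible. Now Theorem~\ref{th:main} gives a). The full linearization of
$x^n=0$ is $\sum_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}=0$, an identity of the
same form. Hence b) follows from this reduction and Corollary~\ref{cor:words}
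with $d=n$. \qed

\section{Comments}

In the factorization used for Theorem~\ref{th:main}, only the $s+1$ words $g_i$
can be long, and each long one is a short word followed by a single power. Thus
the same count bounds the essential height, which counts the periodic parts and
ignores the pieces of bounded length between them. It is less than
$4l\cdot n^{\log_2n+5}$.

The only superpolynomial loss occurs in Lemma~\ref{lem:basic}, where each of about
$\log_2n$ doublings costs a factor $2n$. A bound polynomial in $n$ in that lemma,
for lengths up to $4n$, would give a polynomial estimate for the height. The
question whether such an estimate exists, raised in \cite{BK}, is not settled
here.

\begin{thebibliography}{9}

\bibitem{Bel92}
A.~Ya.~Belov, Some estimations for nilpotence of nil-algebras over a field of an
arbitrary characteristic and height theorem, {\it Comm. Algebra} {\bf 20} (1992),
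2919--2922.

\bibitem{BK}
A.~Ya.~Belov, M.~I.~Kharitonov, Subexponential estimates in Shirshov's theorem on
height, {\it Sb. Math.} {\bf 203}:4 (2012), 534--553; arXiv:1207.2987.

\bibitem{Dom}
M.~Domokos, Polynomial bound for the nilpotency index of finitely generated nil
algebras, {\it Algebra Number Theory} {\bf 12} (2018), 1233--1242.

\bibitem{ES}
P.~Erd\H{o}s, G.~Szekeres, A combinatorial problem in geometry,
{\it Compositio Math.} {\bf 2} (1935), 463--470.

\bibitem{FW}
N.~J.~Fine, H.~S.~Wilf, Uniqueness theorems for periodic functions,
{\it Proc. Amer. Math. Soc.} {\bf 16} (1965), 109--114.

\bibitem{Gus}
D.~Gusfield, {\it Sensitivity analysis for combinatorial optimization},
Ph.D. thesis, University of California, Berkeley, 1980.

\bibitem{Kh}
M.~I.~Kharitonov, Estimates in Shirshov height theorem (in Russian),
{\it Chebyshevskii Sb.} {\bf 15}:4 (2014); arXiv:1411.7435.

\bibitem{Lat}
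V.~N.~Latyshev, On Regev's theorem on identities in a tensor product of
$\PI$-algebras (in Russian), {\it Uspekhi Mat. Nauk} {\bf 27}:4 (1972), 213--214.

\bibitem{Sh}
A.~I.~Shirshov, On rings with identity relations (in Russian), {\it Mat. Sb.}
{\bf 43(85)} (1957), 277--283.

\end{thebibliography}

\end{document}
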